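# Exact relaxation bounds for temporally disordered Ising models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study kinetic Ising models whose temperature is uniform in space and random in time. The Harris-type criterion for this problem is a scaling argument about weak noise at the pure critical point. We prove an inequality that holds at every noise strength and in every dimension $d$: if relaxation is slower than exponential under one noise, then the relaxation rate under any other noise is at most $d$ times their relative entropy per unit time. For short-range Gaussian noise this gives $\nu z\ge2$ at any critical point of the disordered model. We also prove that some noises which the criterion classifies as irrelevant remove the ordered phase entirely, and that the mean-field critical point is not recovered in the limit of long interaction range.

---

The Harris criterion [1] is the usual test of whether Ising critical behavior survives disorder. For disorder that depends only on time, it predicts that the pure critical point is unstable when $\nu z<2$, where $\nu z$ is the exponent of the relaxation time. Kinzel [2] obtained this condition for directed percolation. Alonso and Muñoz [3] derived it for the Ising class with a quenched-in-time temperature (QTT), and concluded that QTT is relevant for $d\ge3$ and irrelevant for $d=2$. Their simulations suggested exponents that move continuously away from the Ising values, but they left the nature of the new transition open.

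Later work extended the criterion to correlated noise [4] and described temporal Griffiths phases by mean-field theory and simulation [5]. For the contact process, a strong-noise renormalization group predicts an infinite-noise critical point [6]. These finite-dimensional results are heuristic or numerical. The rigorous bound of Chayes, Chayes, Fisher and Spencer [7] concerns a finite-size scaling length in spatially disordered systems. We know of no earlier bound on the asymptotic relaxation rate of a temporally disordered Ising model.

Here we prove such a bound. Let $\lambda$ be the exponential decay rate of the magnetization from the fully ordered state, so that $\lambda=0$ in an ordered phase. Our results, collected in Table I, are as follows.

(i) If $\lambda(\mathbb P)=0$ for a noise law $\mathbb P$, then $\lambda(\mathbb Q)\le d\,s(\mathbb Q|\mathbb P)$ for every other law $\mathbb Q$, where $s$ is the relative entropy rate. Neither detailed balance nor monotonicity is needed.

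(ii) For Gaussian noise of any finite strength, $\lambda$ vanishes at least quadratically at a critical point.

(iii) Exponentially correlated noise of arbitrarily small variance can destroy order in every dimension, including $d=2$. So can arbitrarily weak Gaussian noise with long memory.

(iv) The region where order is possible is strictly smaller than mean-field theory predicts, uniformly in the interaction range.

The idea can be sketched before it is proved. Under $\mathbb P$, a stretch of $n$ steps imitates $\mathbb Q$ with probability about $e^{-sn}$, and it reduces the memory of the initial state by a factor $e^{-\lambda(\mathbb Q)n}$. The next such stretch comes after a time $t\sim e^{sn}$. Meanwhile the memory can regrow only by the volume $t^d$ of a light cone. Losses therefore win if $\lambda(\mathbb Q)>ds$.

The competition between exponential decay and $t^d$ regrowth, and the resulting threshold $1/d$, appear heuristically in [6]. The rare-stretch method comes from disordered polymers [8]. Our contribution is to make it exact for interacting spin dynamics under arbitrary stationary noise. For this we use a light-cone estimate of the kind Holley [9] used at constant temperature.

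We now define the models. Spins $\sigma_x$, $x\in\mathbb Z^d$, take values in a finite set with at least two elements. The noise $(\omega_t)_{t\in\mathbb Z}$ is a stationary ergodic sequence with law $\mathbb P$ and expectation $\mathbb E$. The value $\omega_t$ acts during $(t-1,t]$. An update at $x$ replaces $\sigma_x$ by
$$\varphi\big((\sigma_{x+y})_{|y|_\infty\le r}\big),$$
where the rule $\varphi$ is drawn independently at each update, from a distribution determined by the current $\omega_t$. Updating is either *sequential*, by independent Poisson clocks of rate $b$, or *parallel*, at integer times. Brackets $\langle\cdot\rangle$ and $\mathrm{Prob}$ refer to the updates, with the noise held fixed.

The dynamics is *monotone* if the spins are $\pm1$ and every rule is nondecreasing. For the Ising examples, let $\beta_t=1/T_t$ be a function of $\omega_t$, and put $h_x=\sum_yJ(y-x)\sigma_y$. Here $J\ge0$ is symmetric and of finite range, with $J(0)=0$ and $\sum_yJ(y)=1$.

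- *Heat bath* ($b=1$): set $\sigma_x=+1$ if $U\le\tanh(\beta_th_x)$ and $\sigma_x=-1$ otherwise, with $U$ uniform on $[-1,1]$.
- *Metropolis* ($b=2$): draw a fair sign $\epsilon$ and set $\sigma_x=\epsilon$ if $U\le e^{2\epsilon\beta_th_x}$, with $U$ uniform on $[0,1]$. Otherwise leave $\sigma_x$ unchanged.

Both are sequential and monotone.

For a time interval $I$ with integer endpoints, let $\Phi_I$ be the random map from initial to final configurations, and let $\mathcal T_If(\sigma)=\langle f(\Phi_I\sigma)\rangle$. For continuous $f$, let $\delta_xf$ be the largest change in $f$ caused by altering $\sigma_x$ alone. With the standard seminorm $\|f\|=\sum_x\delta_xf$ [10], define
$$S(I)=\sup_{0<\|f\|<\infty}\frac{\|\mathcal T_If\|}{\|f\|}.$$
For adjacent intervals,
$$S(I\cup I')\le S(I)S(I').\tag{1}$$

In the monotone case, let $D(I)$ be the probability that the evolutions of the all-plus and all-minus states, run with the same updates, end with different spins at the origin. For the Ising examples, up-down symmetry shows that $D(I)$ is the magnetization reached from the all-plus state. For $I=(0,n]$ we write $S_n$ and $D_n$, and in the Ising case $m_n=D_n$.

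**Lemma.** *There is a constant $K\ge1$, depending only on $d,r,b$, such that $S(I)\le(K|I|)^d$. In the monotone case,*
$$D(I)\le S(I)\le(K|I|)^dD(I).\tag{2}$$

*Proof.* Put $n=|I|$. Let $\Gamma_y$ be the random set of sites on which the function $\sigma\mapsto(\Phi_I\sigma)_y$ actually depends. Then
$$\delta_x(\mathcal T_If)\le\sum_y\delta_yf\;\mathrm{Prob}(x\in\Gamma_y).$$
Summing over $x$ and using translation invariance gives $S(I)\le\langle|\Gamma_0|\rangle$.

Consider chains of updates at decreasing times in $I$, the first at the origin and each within distance $r$ of the previous one. If $R$ is the greatest length of such a chain, then $|\Gamma_0|\le(2rR+1)^d$. For parallel updating, $R=n$. For sequential updating, with $v=(2r+1)^d$, counting chains gives
$$\mathrm{Prob}(R\ge j)\le\frac{(vbn)^j}{j!}\le e^{-j}\qquad\text{for }j\ge j_0=\lceil e^2vbn\rceil.\tag{3}$$
Hence
$$\langle|\Gamma_0|\rangle\le(2rj_0+1)^d\,\mathrm{Prob}(\Gamma_0\ne\emptyset)+\sum_{j>j_0}(2rj+1)^de^{-j}.$$
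The last sum is at most $Ce^{-j_0/2}\le Ce^{-bn}$. Also $\mathrm{Prob}(\Gamma_0\ne\emptyset)\ge e^{-bn}$, which is the probability that the origin is never updated. Thus, for both types of updating,
$$S(I)\le(Kn)^d\,\mathrm{Prob}(\Gamma_0\ne\emptyset).$$

A nondecreasing function is constant exactly when its values at the two extreme states agree. In the monotone case the last probability is therefore $D(I)$. Finally, $2D(I)\le\|\mathcal T_I\sigma_0\|\le2S(I)$. ∎

By (1), the Lemma and Kingman's subadditive ergodic theorem, the limit
$$\lambda(\mathbb P)=-\lim_{n\to\infty}\frac1n\ln S_n\in[0,\infty]\tag{4}$$
exists almost surely and is not random. If $\lambda>0$, every local observable forgets the initial state exponentially fast, so no phases coexist. For the Ising examples, (2) gives $\lambda=-\lim n^{-1}\ln m_n$, so $1/\lambda$ is the relaxation time of the magnetization.

Let $X(I)$ denote $S(I)$ or, in the monotone case, either of $S(I)$ and $D(I)$. The basic estimate is a finite-time test for exponential relaxation.

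**Theorem 1.** *Let $n\ge1$, $u>0$ and $\rho=\mathbb P(X_n\le u)$. If $\rho>Knu^{1/d}$, then*
$$\lambda(\mathbb P)\ge\frac{d\rho}{n}\ln\frac{\rho}{Knu^{1/d}}>0.\tag{5}$$
*Consequently $\lambda(\mathbb P)=0$ if and only if*
$$\mathbb P(X_n\le u)\le Kn\,u^{1/d}\quad\text{for all }n\ge1,\ u>0.\tag{6}$$

*Proof.* If $W$ is a final segment of $I$, then
$$S(I)\le(K|I|)^dX(W).\tag{7}$$
For $X=S$ this follows from (1) and the Lemma. For $X=D$ it follows from (2), since monotonicity gives $D(I)\le D(W)$.

Call a time $t\ge n$ *good* if $X((t-n,t])\le u$. By the ergodic theorem, good times have density $\rho$. Set $t_0=0$, and let $t_i$ be the first good time that is at least $t_{i-1}+n$. Every good time up to $t_k$ lies in one of the intervals $[t_i,t_i+n)$ with $1\le i\le k$. There are thus at most $kn$ of them, and
$$\limsup_{k\to\infty}t_k/k\le n/\rho .$$

Apply (7) to each interval $(t_{i-1},t_i]$, taking its last $n$ steps as $W$. By (1) and the concavity of the logarithm,
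$$\ln S_{t_k}\le\sum_{i=1}^k\ln\!\big[uK^d(t_i-t_{i-1})^d\big]\le k\ln\!\big[u(Kt_k/k)^d\big].$$
By hypothesis we can choose $y>n/\rho$ with $u(Ky)^d<1$. For large $k$ we have $t_k/k\le y$, and so
$$-\frac{\ln S_{t_k}}{t_k}\ge\frac1y\ln\frac1{u(Ky)^d}.$$
Letting $k\to\infty$ and then $y\downarrow n/\rho$ proves (5). Hence $\lambda=0$ implies (6).

Conversely, if $0<\alpha<\lambda$, then (6) fails for $u=e^{-\alpha n}$ and large $n$. ∎

The power $1/d$ in (6) cannot be raised for this class of dynamics [11].

To compare two noises, let $H_n$ be the relative entropy of the law of $(\omega_1,\dots,\omega_n)$ under $\mathbb Q$ with respect to its law under $\mathbb P$. Put $s(\mathbb Q|\mathbb P)=\liminf_nH_n/n$.

**Theorem 2.** *Let $\mathbb P$ and $\mathbb Q$ be stationary ergodic noises driving the same dynamics. If $\lambda(\mathbb P)=0$, then*
$$\lambda(\mathbb Q)\le d\,s(\mathbb Q|\mathbb P).\tag{8}$$

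*Proof.* Suppose $0<\alpha<\lambda(\mathbb Q)$, and let $E_n=\{S_n\le e^{-\alpha n}\}$. By (4), $\mathbb Q(E_n)\to1$. By (6), $\mathbb P(E_n)\le Kne^{-\alpha n/d}$. Relative entropy does not increase when we record only whether $E_n$ occurs. Therefore
$$H_n\ge\mathbb Q(E_n)\ln\frac1{\mathbb P(E_n)}-\ln2\ge\mathbb Q(E_n)\Big[\frac{\alpha n}d-\ln(Kn)\Big]-\ln2 .$$
This gives $s\ge\alpha/d$. Let $\alpha\uparrow\lambda(\mathbb Q)$. ∎

We first apply (8) to Gaussian noise, for which the criterion was derived in [3]. Let $\omega_t$ be a stationary Gaussian sequence with tunable mean $\mu$ and fixed covariance
$$C(t)=\int_{-\pi}^{\pi}\hat C(\theta)e^{it\theta}\,\frac{d\theta}{2\pi}.$$
Assume that $1/\hat C$ is bounded, and continuous at $0$. The noise strength is $\Delta=\hat C(0)\in(0,\infty]$, which equals $\sum_tC(t)$ when the covariance is summable. The temperature is $T_t=F(\omega_t)$ for any fixed positive measurable function $F$, for instance $F(\omega)=e^\omega$. A *critical point* is a boundary point of the set $\{\mu:\lambda(\mu)=0\}$.

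**Corollary 1.** *If $\lambda(\mu_c)=0$, or if $\mu_c$ is a critical point, then for every $\mu$,*
$$\lambda(\mu)\le\frac{d}{2\Delta}\,(\mu-\mu_c)^2.\tag{9}$$
*Likewise, for independent temperatures equal to $T_h$ with probability $p$ and to $T_l$ otherwise, any critical point $p_c\in(0,1)$ satisfies*
$$\lambda(p)\le\frac{d\,(p-p_c)^2}{p_c(1-p_c)}.\tag{10}$$

*Proof.* By continuity of the right-hand sides, it suffices to treat reference points at which $\lambda=0$.

The Gaussian sequence is ergodic because it has a spectral density. Let $C_n$ be its $n\times n$ covariance matrix and $\mathbf 1$ the vector of ones. Then $H_n=\frac12(\mu-\mu_c)^2\,\mathbf 1\cdot C_n^{-1}\mathbf 1$, and
$$\mathbf 1\cdot C_n^{-1}\mathbf 1=\sup_w\,(2w\cdot\mathbf 1-w\cdot C_nw)\le\int_{-\pi}^{\pi}\frac{\big|\sum_{t=1}^ne^{it\theta}\big|^2}{\hat C(\theta)}\,\frac{d\theta}{2\pi}.$$
The inequality follows by maximizing separately at each frequency. By Fejér's theorem the integral is $n/\Delta+o(n)$, so (8) gives (9).

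For two-valued noise, $\ln x\le x-1$ bounds the relative entropy per step by $(p-p_c)^2/[p_c(1-p_c)]$. ∎

Thus, if $\lambda\sim|\mu-\mu_c|^{\nu z}$ in the disordered model, then $\nu z\ge2$. The accepted pure values, used here only for comparison, are $\nu z\approx1.275$ in $d=3$ [12] and $\nu z=1$ for $d\ge4$. In these dimensions Gaussian noise of any positive strength changes the exponent by a finite amount. A line of fixed points along which all exponents leave their Ising values continuously is therefore impossible for such noise.

In $d=2$ the pure value is $\nu z\approx2.17$ [12]. The criterion then declares weak short-range noise irrelevant [3]. It does the same for correlations $C(t)\sim t^{-a}$ with $2/(\nu z)<a<1$ [4]. We now show that both conclusions can fail.

Take the nearest-neighbor heat-bath or Metropolis model with $d\ge2$, and let $\lambda_0(T)$ be its relaxation rate at constant temperature. We use one published result: $\lambda_0(T)>0$ whenever $T$ exceeds the equilibrium critical temperature $T_c$ [13].

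By *telegraph noise* we mean a stationary Markov chain on a hot temperature $T_h$ and a cold temperature $T_l$. At each step these persist with probabilities $q=e^{-1/\tau}\in(0,1)$ and $q'\in(0,1)$, respectively.

**Corollary 2.** *Let $T_c<T_h\le\infty$.*

*(a) For telegraph noise with $\tau>d/\lambda_0(T_h)$, one has $\lambda>0$ for every $T_l>0$ and every $q'$.*

*(b) For Gaussian noise with $\Delta=\infty$ and $F(\omega)\to T_h$ as $\omega\to\infty$, one has $\lambda(\mu)>0$ for every $\mu$.*

*Proof.* (a) Let $\mathbb Q$ be the constant temperature $T_h$, and let $p$ be the stationary probability of the hot state. Then $H_n=-\ln(pq^{n-1})$, so $s=1/\tau$. If $\lambda(\mathbb P)$ vanished, (8) would give $\lambda_0(T_h)\le d/\tau$.

(b) Since $\lambda_0(T_h)>0$, we can fix $n$ so that $u=2m_n(T_h)$ satisfies $Knu^{1/d}<1/2$. The function $m_n$ is continuous in $\beta_1,\dots,\beta_n$, because almost surely only finitely many updates affect the origin and their laws are continuous in $\beta$. Hence $\mathbb P(m_n\le u)>1/2$ for large $\mu$, and Theorem 1 gives $\lambda(\mu)>0$ there. If $\lambda$ vanished at some other mean, (9) with $\Delta=\infty$ would make it vanish everywhere. ∎

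In case (a), let $q'\to1$ with $T_h$, $T_l$ and $\tau$ fixed and finite. The correlation time stays bounded. The integrated covariance of the temperature, which is the only measure of strength entering the criterion, is at most
$$p\,(T_h-T_l)^2\,\frac{1+q}{1-q}$$
and tends to zero. Yet there is no order, however cold $T_l$ is.

Case (b) includes $\hat C(\theta)=\varepsilon|2\sin(\theta/2)|^{a-1}$, for which $C(t)\sim t^{-a}$, with any $0<a<1$ and any $\varepsilon>0$. Related losses of a transition are known for correlated pinning models and have been argued for error bursts in the toric code [14].

When the hot spells are at infinite temperature, the Ising model is more fragile than the general bound indicates. For the heat bath $\lambda_0(\infty)=1$, so Corollary 2 requires $\tau>d$. Half of that is enough.

**Theorem 3.** *For heat-bath dynamics under telegraph noise with $T_h=\infty$ and $\tau>d/2$, one has $\lambda>0$ for every $T_l>0$ and every $q'$.*

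*Proof.* Choose $c$ with $1/\tau<c<2/d$. For large $n$, put $g=\lceil e^{cn}\rceil$ and $k=n^2$. Divide $(0,kg]$ into $k$ windows of length $g$.

From either state of the noise, the next $n$ steps are all hot with probability at least $c_1e^{-n/\tau}$, where $c_1>0$ does not depend on $n$. The probability that some window contains no such run is therefore at most
$$k\,(1-c_1e^{-n/\tau})^{\lfloor g/n\rfloor}\to0 .$$
Fix a noise realization with a run in every window, and choose one run in each. Discard the time before the first chosen run, which can only increase the final magnetization. There remain $k$ rounds, each consisting of $n$ hot steps followed by a stretch of length at most $2g$.

We truncate each of these stretches as follows. Put $j_1=\lceil2e^2vg\rceil$, and replace the final spin at $y$ by $+1$ whenever the longest backward chain of updates from $y$ has length greater than $j_1$. Each output then depends only on a fixed cube of $V=(2rj_1+1)^d$ inputs. By (3), each replacement has probability at most $e^{-g}$. During a hot run the spins evolve independently. Truncation therefore affects the final spin at the origin with probability at most
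$$\eta=k\,(2rj_1k+1)^de^{-g}.$$

Write $\sigma_A=\prod_{x\in A}\sigma_x$. For a local function $f=\sum_A\hat f(A)\sigma_A$, define
$$[f]=\sum_{A\ne\emptyset}4^{|A|}|\hat f(A)| .$$
The operator of a truncated stretch sends $\sigma_A$ to a function $G$ of at most $V|A|$ spins, with $|G|\le1$. By Parseval's identity, $\sum_B\hat G(B)^2\le1$. The operator of the preceding hot run sends $\sigma_B$ to $e^{-n|B|}\sigma_B$. As in the usual $L^2$ bound for random walk on a hypercube, the Cauchy–Schwarz inequality gives
$$\sum_B(4e^{-n})^{|B|}|\hat G(B)|\le(1+16e^{-2n})^{V|A|/2}\le2^{|A|}.$$
The last step holds for large $n$, uniformly in $A$, because $Ve^{-2n}=O(e^{(cd-2)n})\to0$.

For $A\ne\emptyset$ we have $2^{|A|}\le4^{|A|}/2$, and constants are mapped to constants. Each round therefore reduces $[f]$ by at least a factor of two. Since $[\sigma_0]=4$ and $|f(+)-f(-)|\le[f]/2$, we obtain, for large $n$,
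$$m_{kg}\le2^{-k}+2\eta\le2^{1-n^2}.$$
This holds with probability tending to one, while $Kkg\,2^{(1-n^2)/d}\to0$. Theorem 1 gives $\lambda>0$. ∎

We turn to mean-field theory. As the range of $J$ diverges, heat-bath dynamics follows
$$\dot m=-m+\tanh(\beta_tm)$$
on bounded time intervals [15]. For bounded $\beta_t$, this equation predicts order whenever $\mathbb E\beta>1$. Indeed,
$$\frac{d}{dt}\ln m\ge\beta_t-1-\tfrac13\beta_t^3m^2,$$
and $\ln m\le0$, so the time average of $\beta_t^3m^2$ has lower limit at least $3(\mathbb E\beta-1)$. The lattice model requires more.

**Corollary 3.** *Consider heat-bath dynamics with independent, identically distributed $\beta_t$ and any finite-range $J$. If $\lambda=0$, then*
$$\mathbb E\,e^{(1-\beta)/d}\le1.\tag{11}$$

*Proof.* Let $h^+\ge h^-$ be the local fields at the origin in the two extreme evolutions. By symmetry,
$$\dot m=-m+\tfrac12\langle\tanh\beta_th^+-\tanh\beta_th^-\rangle\le(\beta_t-1)m .$$
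Thus $m_n\le\exp\sum_{t=1}^n(\beta_t-1)$. For $0<\kappa<1/d$, (6) gives
$$\big(\mathbb E\,e^{\kappa(1-\beta)}\big)^n\le\mathbb E\,m_n^{-\kappa}\le1+Kn\int_1^\infty y^{-1/(\kappa d)}\,dy=O(n).$$
Take $n$th roots, let $n\to\infty$, and then let $\kappa\uparrow1/d$. ∎

The interaction range entered only through $K$, and it has dropped out of (11). By Jensen's inequality, (11) is strictly stronger than $\mathbb E\beta\ge1$ for any nonconstant noise. For example, if $\beta_t=\bar\beta\pm\delta$ with equal probabilities, order requires
$$\bar\beta\ge1+d\ln\cosh(\delta/d).$$
The limits of long time and long range therefore do not commute in any finite dimension.

These results have three limitations.

- They bound the exponents without determining them. An essential singularity of the type predicted in [6] is compatible with (9).
- A rigid shift of the box distribution simulated in [3] has infinite relative entropy. For that distribution, (8) controls changes of the weights within a fixed support, but not the shift.
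- We do not prove that heat-bath or Metropolis dynamics retains an ordered phase under short-range temperature noise. Corollary 1 says that either the transition is absent or it obeys (9). Pure behavior with $\nu z<2$ is excluded in both cases. For oriented percolation with random layers the transition is known to exist, and (10) applies to it unconditionally [16].

To summarize, the relevance criterion for temporal disorder has been replaced by the inequality (8), which assumes neither weak noise nor scaling. It constrains the critical point of the disordered model itself. It also detects effects of rare hot periods that are missed by power counting and by mean-field theory.

The ultrathin Fe/W(110) films suggested in [3] could be used to look for these effects, with heat pulses of exponentially distributed duration. Corollary 2 predicts that remanence is eventually lost once the mean pulse length exceeds about twice the relaxation time at the pulse temperature, whatever the duty cycle. For very rare pulses the rate guaranteed by (5) is small, so long observation times may be needed.

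**Table I.** Earlier predictions and the results proved here.

| Noise | Scaling or mean-field prediction | Result |
|---|---|---|
| Gaussian, $\Delta<\infty$ | Pure critical point unstable if $\nu z<2$ | $\lambda\le d(\mu-\mu_c)^2/(2\Delta)$ at any critical point |
| Telegraph, small variance | Irrelevant in $d=2$ | No order if $\tau>d/\lambda_0(T_h)$; $\tau>d/2$ suffices for the heat bath at $T_h=\infty$ |
| Gaussian, $C(t)\sim t^{-a}$, $a<1$ | Irrelevant if $a\nu z>2$ | No order at any $\mu$ if $F(\infty)>T_c$ |
| Independent, long interaction range | Order if $\mathbb E\beta>1$ | Order requires $\mathbb E\,e^{(1-\beta)/d}\le1$ |

**References and notes**

[1] A. B. Harris, J. Phys. C **7**, 1671 (1974).

[2] W. Kinzel, Z. Phys. B **58**, 229 (1985).

[3] J. J. Alonso and M. A. Muñoz, Europhys. Lett. **56**, 485 (2001); cond-mat/0012359.

[4] T. Vojta and R. Dickman, Phys. Rev. E **93**, 032143 (2016).

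[5] F. Vazquez, J. A. Bonachela, C. López and M. A. Muñoz, Phys. Rev. Lett. **106**, 235702 (2011); R. Martínez-García, F. Vazquez, C. López and M. A. Muñoz, Phys. Rev. E **85**, 051125 (2012).

[6] T. Vojta and J. A. Hoyos, EPL **112**, 30002 (2015); H. Barghathi, T. Vojta and J. A. Hoyos, Phys. Rev. E **94**, 022111 (2016).

[7] J. T. Chayes, L. Chayes, D. S. Fisher and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).

[8] T. Bodineau and G. Giacomin, J. Stat. Phys. **117**, 801 (2004); G. Giacomin and F. L. Toninelli, Commun. Math. Phys. **266**, 1 (2006); F. Caravenna and F. den Hollander, arXiv:1306.3449. The last two prove quadratic bounds on polymer free energies, the closest rigorous analogues of (9).

[9] R. Holley, Contemp. Math. **41**, 215 (1985).

[10] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985).

[11] Take parallel updating with $r=1$, and a noise of period $2\ell$ with uniformly random phase. For $2\ell-1$ steps, each spin takes the maximum of its neighborhood. In the remaining step, each plus spin is kept with probability $u=M\ell^{-d}$ and otherwise becomes minus. Tile space by cubes of side $\ell$. Within one period a plus spin fills its own cube and all adjacent cubes. Each filled cube then independently keeps a plus spin with probability at least $1-e^{-M}$. For a large fixed $M$, the occupied cubes dominate supercritical oriented percolation, so $\lambda=0$. Yet $\mathbb P(D_1\le u)\ge1/(2\ell)=u^{1/d}/(2M^{1/d})$, and $u\to0$ as $\ell\to\infty$.

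[12] For $d=3$, $\nu\approx0.630$ and $z\approx2.024$: M. Hasenbusch, Phys. Rev. E **101**, 022126 (2020). For $d=2$, $\nu=1$ and $z\approx2.167$: M. P. Nightingale and H. W. J. Blöte, Phys. Rev. Lett. **76**, 4548 (1996).

[13] For attractive reversible Glauber dynamics, weak spatial mixing implies exponential relaxation uniformly in the initial state: F. Martinelli and E. Olivieri, Commun. Math. Phys. **161**, 447 (1994). The Ising model has weak spatial mixing for all $T>T_c$: Y. Higuchi, Probab. Theory Relat. Fields **97**, 1 (1993), using M. Aizenman, D. J. Barsky and R. Fernández, J. Stat. Phys. **47**, 343 (1987).

[14] Q. Berger, J. Stat. Phys. **155**, 544 (2014); A. Sriram, N. O'Dea, Y. Li, T. Rakovszky and V. Khemani, arXiv:2409.03325.

[15] A. De Masi, E. Orlandi, E. Presutti and L. Triolo, Nonlinearity **7**, 633 (1994).

[16] H. Kesten, V. Sidoravicius and M. E. Vares, *Oriented percolation in a random environment*, Electron. J. Probab. **27** (2022). They consider planar oriented site percolation with supercritical good layers and independent bad layers of density $p$, in which sites are open with any fixed positive probability. They prove that percolation has positive probability for small $p>0$. This is a monotone parallel dynamics in $d=1$. By time reversal, $D_n$ has the law of the probability of surviving $n$ layers, so $\lambda=0$ for small $p$. If sites in bad layers are open with probability below $1/2$, counting paths gives $\lambda(1)>0$, and (8) gives $\lambda>0$ for $p$ near $1$. A critical point $p_c\in(0,1)$ therefore exists.
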